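\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\goe{\mathfrak g}
\newcommand\hoe{\mathfrak h}
\newcommand\Harm{\mathcal H^1}
\newcommand\ric{\operatorname{ric}}
\renewcommand\theenumi{\roman{enumi}}

\begin{document}

\title[Totally geodesic subgroups and the Leibniz rule]
{Totally geodesic subgroups of diffeomorphisms and the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haller, Teichmann and Vizman characterized the closed Riemannian manifolds
whose exact volume preserving diffeomorphisms are totally geodesic among all
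volume preserving ones, and did likewise for Hamiltonian diffeomorphisms of
K\"ahler manifolds. We give a short common proof, in which one use of the
Leibniz rule replaces their limit arguments in special coordinates. One of
their five conditions has to be corrected. The fiber of the twisted product
need not have first Betti number zero; what vanishes is the invariant part of
its first cohomology. Flat counterexamples show that the correction is
necessary.
\end{abstract}
\maketitle

\section{Introduction}

An ideal fluid moves along geodesics of the right invariant $L^2$-metric on
the group of volume preserving diffeomorphisms \cite{A}. On a surface one may
ask whether a flow that starts with a single valued stream function keeps one.
In any dimension, the question is whether the exact volume preserving
diffeomorphisms form a totally geodesic subgroup. There is a similar question
for the Hamiltonian diffeomorphisms inside the symplectic group of a K\"ahler
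manifold. Haller, Teichmann and Vizman \cite[Theorems 1 and 2]{HTV} showed that
in both cases the answer is yes exactly when all harmonic $1$-forms are
parallel, and they listed three further equivalent conditions. For the wider
context see \cite{V} and \cite{MPMM}.

These two theorems cannot be proved exactly as printed, because one implication
is false. Their fourth condition asks that the manifold be a twisted product
$\RR^k\times_\Lambda F$ with $H^1(F;\RR)=0$. This is sufficient for the other
four conditions but not necessary, see Proposition~\ref{counter}. The right
requirement is $H^1(F;\RR)^\Lambda=0$. With this one change we prove both
theorems in full, as Theorems~\ref{vol} and~\ref{sym}. They contain every
implication of the original statements except the false ones, which lead to
the printed fourth condition.

The main step in \cite{HTV} is to show that a symmetric $2$-tensor $T$ can be
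detected by integrating it against exact vector fields. It is carried out
twice, in Darboux coordinates and in volume preserving coordinates, by a limit
of concentrating bump functions. Here both cases follow from the identity
\begin{equation}\label{leibniz}
2T(X_{fh},X_h)-T(X_f,X_{h^2})=2f\,T(X_h,X_h),
\end{equation}
which holds for any assignment $f\mapsto X_f$ of vector fields to functions
such that $X_{fh}=fX_h+hX_f$. The identity is borrowed from the theory of
Dirichlet forms, where it underlies the definition of the energy measure, or
\emph{carr\'e du champ} \cite{LJ}.

We obtain the twisted product from the Albanese map, without passing to a
covering. This route is classical and goes back to Calabi's construction of
flat manifolds, see \cite{Y,FW} and also \cite{NV}. A splitting theorem under
the hypothesis that harmonic $1$-forms are parallel is also given in
\cite[Theorem 5.1]{FKLS}. A few lines of Hodge theory replace the spectral
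sequence used in \cite{HTV} and give the correct condition on the fiber. The
reduction to a quadratic form, the Bochner argument and the computations for
the fifth condition follow \cite{HTV} in substance. They are included in full,
and no result of that paper is used.

We now fix the setting. Let $(M,g)$ be a closed, connected, oriented Riemannian
manifold of dimension $m$, with volume form $\mu$ and Levi-Civita connection
$\nabla$. We write $\sharp$ and $\flat$ for the musical isomorphisms,
$\langle X,Y\rangle=\int_Mg(X,Y)\mu$, and $\Delta=d\delta+\delta d$. Let
$\Harm(M)$ be the space of harmonic $1$-forms, and put $V=\sharp\Harm(M)$.
Besides the theorems of Hodge and de Rham we use the Weitzenb\"ock formula for
$1$-forms \cite{LM},
\begin{equation}\label{weitz}
\Delta\beta=\nabla^*\nabla\beta+\ric(\sharp\beta,\cdot).
\end{equation}

Two pairs $H\subseteq G$ of regular Lie groups \cite{KM}, with Lie algebras
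$\hoe\subseteq\goe$, are treated together.

\smallskip\noindent
\emph{The volume case.} Here $G$ and $H$ are the groups of volume preserving
and of exact volume preserving diffeomorphisms. A vector field $X$ lies in
$\goe$ if $i_X\mu$ is closed and in $\hoe$ if $i_X\mu$ is exact. Equivalently,
$\flat\goe=\ker\delta$ and $\flat\hoe=\delta\Omega^2(M)$.

\smallskip\noindent
\emph{The K\"ahler case.} Here $(M,g,J,\omega)$ is K\"ahler, $m=2n$,
$\mu=\omega^n/n!$ and $i_X\omega=\flat JX$. The groups $G$ and $H$ consist of
the symplectic and of the Hamiltonian diffeomorphisms. A vector field $X$ lies
in $\goe$ if $i_X\omega$ is closed and in $\hoe$ if $i_X\omega$ is exact.
Since $J$ is parallel and commutes with the Ricci operator, \eqref{weitz}
gives $JV=V$. So $i_Y\omega$ is harmonic if and only if $Y\in V$.

\smallskip
In both cases the fields in $\goe$ are divergence free, and the Hodge
decomposition gives an orthogonal sum
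$$
\goe=\hoe\oplus V.
$$
A curve in $G$ is a geodesic if its velocity field $X_t\in\goe$, the right
logarithmic derivative, satisfies the Euler--Arnold equation
\begin{equation}\label{euler}
\frac d{dt}\langle X_t,Y\rangle=\langle X_t,[X_t,Y]\rangle
\quad\text{for all $Y\in\goe$.}
\end{equation}
For every initial value in $\goe$ this equation has a smooth solution for short
time, by \cite{EM} in the volume case and by \cite{E} in the K\"ahler case. The
subgroup $H$ is \emph{totally geodesic} if geodesics that start tangent to $H$
remain in $H$, that is, if $X_0\in\hoe$ implies $X_t\in\hoe$ for all $t$.

\section{Statements and proofs}

We assume $m\geq2$. For a circle, $\hoe=0$ and all conditions of
Theorem~\ref{vol} hold trivially.

\begin{lemma}\label{detect}
In either case, a symmetric $2$-tensor field $T$ with $\int_MT(X,X)\mu=0$ for
all $X\in\hoe$ is zero.
\end{lemma}

\begin{proof}
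Let $0\neq v\in T_xM$. In the K\"ahler case define $X_f$ by $i_{X_f}\omega=df$,
and pick a function $h$ with $dh_x=i_v\omega$. In the volume case $i_v\mu$ is a
product of $m-1$ covectors, so we can pick functions $h,h_2,\dots,h_{m-1}$ with
$i_v\mu=(dh\wedge dh_2\wedge\dots\wedge dh_{m-1})_x$. Define $X_f$ by
$$
i_{X_f}\mu=df\wedge dh_2\wedge\dots\wedge dh_{m-1}.
$$
In both cases $X_h(x)=v$, and for every function $f$ we have $X_f\in\hoe$ and
$X_{fh}=fX_h+hX_f$. By polarization, $\int_MT(X,X')\mu=0$ for all
$X,X'\in\hoe$. Hence
$$
0=\int_M\bigl(2T(X_{fh},X_h)-T(X_f,X_{h^2})\bigr)\mu
=2\int_Mf\,T(X_h,X_h)\mu.
$$
The choice $f=T(X_h,X_h)$ shows that $T(X_h,X_h)=0$, so $T(v,v)=0$.
\end{proof}

\begin{proposition}\label{core}
In either case, $H$ is totally geodesic in $G$ if and only if
\begin{equation}\label{crit}
\langle X,[X,Y]\rangle=0\quad\text{for all $X\in\hoe$ and $Y\in V$,}
\end{equation}
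and this holds if and only if all harmonic $1$-forms are parallel.
\end{proposition}

\begin{proof}
Let $Y=\sharp\beta\in V$. The tensor $\nabla\beta$ is symmetric because $\beta$
is closed. Since $Y$ is divergence free, every vector field $X$ satisfies
\begin{equation}\label{quad}
\langle X,[X,Y]\rangle
=\int_M\bigl(g(X,\nabla_XY)-\tfrac12L_Y|X|^2\bigr)\mu
=\int_M(\nabla\beta)(X,X)\mu.
\end{equation}
If $H$ is totally geodesic, then \eqref{euler} at $t=0$, for the geodesic with
$X_0=X$, gives \eqref{crit}. If \eqref{crit} holds, then $\nabla\beta=0$ by
\eqref{quad} and Lemma~\ref{detect}. If all harmonic $1$-forms are parallel,
then \eqref{euler} and \eqref{quad} show that $\langle X_t,Y\rangle$ is
constant along every geodesic, for every $Y\in V$. So $X_t$ stays orthogonal to
$V$ if it starts so, and $H$ is totally geodesic.
\end{proof}

Condition \eqref{crit} is the infinitesimal form of the definition, with which
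\cite{HTV} works. Existence of geodesics was needed only to pass to this form.

\begin{definition}
Let a lattice $\Lambda\subset\RR^k$, $k\geq0$, act on a closed, connected,
oriented Riemannian manifold $F$ by orientation preserving isometries. The
\emph{twisted product} $\RR^k\times_\Lambda F$ is the quotient of the
Riemannian product $\RR^k\times F$ by the maps
$(t,z)\mapsto(t-\lambda,\lambda\cdot z)$, $\lambda\in\Lambda$. It is a
\emph{K\"ahler twisted product} if $\RR^k$ carries a constant orthogonal
complex structure, $F$ is K\"ahler, and $\Lambda$ preserves the K\"ahler
structure of $F$.
\end{definition}

The coordinate fields $\partial_i$ and the forms $dt^i$ of $\RR^k$ descend to
parallel fields and forms on the twisted product. A superscript $\Lambda$ will
denote invariant elements. As $\Lambda$ acts by isometries,
$\Harm(F)^\Lambda\cong H^1(F;\RR)^\Lambda$.

\begin{lemma}\label{harm}
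If $M=\RR^k\times_\Lambda F$, then
$\Harm(M)=\operatorname{span}(dt^1,\dots,dt^k)\oplus\Harm(F)^\Lambda$.
In particular $b_1(M)=k+\dim H^1(F;\RR)^\Lambda$.
\end{lemma}

\begin{proof}
The forms on the right descend to closed and coclosed forms on $M$. Conversely
let $\beta\in\Harm(M)$. Since $\partial_i$ is a Killing field, the exact form
$L_{\partial_i}\beta=d(\beta(\partial_i))$ is harmonic, hence zero. So
$c_i=\beta(\partial_i)$ is constant. The harmonic form $\beta-\sum c_i\,dt^i$
vanishes on the $\partial_i$ and is invariant under their flows. Its lift to
$\RR^k\times F$ is therefore the pull back of a form on $F$, and that form is
closed, coclosed and $\Lambda$-invariant.
\end{proof}

\begin{theorem}\label{vol}
For a closed, connected, oriented Riemannian manifold $(M,g)$, these five
conditions are equivalent.
\begin{enumerate}
\item The exact volume preserving diffeomorphisms are totally geodesic among
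the volume preserving diffeomorphisms.
\item All harmonic $1$-forms on $M$ are parallel.
\item The Ricci tensor vanishes on every pair of harmonic $1$-forms.
\item $M$ is isometric to a twisted product $\RR^k\times_\Lambda F$ with
$H^1(F;\RR)^\Lambda=0$.
\item $\int_Mg(d\delta\alpha,\delta\alpha\wedge\beta)\mu=0$ whenever
$\alpha\in\Omega^2(M)$ and $\beta\in\Harm(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Leftrightarrow$(ii) is part of Proposition~\ref{core}.

(ii)$\Leftrightarrow$(iii). For harmonic $\beta$, formula \eqref{weitz} reads
$\nabla^*\nabla\beta=-\ric(\sharp\beta,\cdot)$. Under (ii) the left side is
zero, which gives (iii). Under (iii), pairing with $\beta$ and integrating
gives $\|\nabla\beta\|^2=0$.

(i)$\Leftrightarrow$(v). Put $\xi=\delta\alpha$, $X=\sharp\xi$ and
$Y=\sharp\beta$, so that $X$ runs through $\hoe$ and $Y$ through $V$. Then
$$
g(d\xi,\xi\wedge\beta)=d\xi(X,Y)=L_X(\xi(Y))-L_Y(\xi(X))-g(X,[X,Y]).
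$$
The first two terms integrate to zero, since $X$ and $Y$ are divergence free.
So (v) is \eqref{crit}.

(iv)$\Rightarrow$(ii). By Lemma~\ref{harm}, the parallel forms $dt^i$ span
$\Harm(M)$.

(ii)$\Rightarrow$(iv). Let $k=b_1(M)$. Choose a basis $\beta_1,\dots,\beta_k$
of $\Harm(M)$ that is orthonormal at a point $x_0$, and hence everywhere. The
fields $Y_i=\sharp\beta_i$ are parallel, so they are commuting Killing fields.
Their flows define an isometric action $(t,x)\mapsto t\cdot x$ of $\RR^k$ that
preserves each $Y_i$. By de Rham's theorem, the periods of
$\theta=(\beta_1,\dots,\beta_k)$ form a lattice $\Lambda\subset\RR^k$. Since
$\beta_i(Y_j)=\delta_{ij}$, the Albanese map
$$
a:M\to\RR^k/\Lambda,\qquad a(x)=\int_{x_0}^x\theta,
$$
satisfies
\begin{equation}\label{equiv}
a(t\cdot x)=a(x)+t.
\end{equation}
Thus $a$ is a submersion, and $F=a^{-1}(0)$ is a compact $\Lambda$-invariant
submanifold with orthonormal normal frame $Y_1,\dots,Y_k$. This frame orients
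$F$, and $\Lambda$ preserves the orientation. Consider the $\RR^k$-equivariant
map
$$
\kappa:\RR^k\times F\to M,\qquad\kappa(t,z)=t\cdot z.
$$
Its differential is isometric along $\{0\}\times F$, hence everywhere. By
\eqref{equiv}, $\kappa$ is onto and its fibers are the sets
$\{(t-\lambda,\lambda\cdot z):\lambda\in\Lambda\}$. So it induces an isometry
$\RR^k\times_\Lambda F\cong M$.

To see that $F$ is connected, join $x_0$ to $z\in F$ by a path $c:[0,1]\to M$
and put $p(s)=\int_{c|_{[0,s]}}\theta$. Then $p(1)\in\Lambda$, and by inserting
a loop at $x_0$ we arrange that $p(1)=0$. By \eqref{equiv}, the path
$s\mapsto(-p(s))\cdot c(s)$ joins $x_0$ to $z$ inside $F$. Finally
$H^1(F;\RR)^\Lambda=0$ by Lemma~\ref{harm}, because $k=b_1(M)$.
\end{proof}

\begin{theorem}\label{sym}
For a closed, connected K\"ahler manifold $(M,g,J,\omega)$ of real dimension
$2n$, these five conditions are equivalent.
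\begin{enumerate}
\item The Hamiltonian diffeomorphisms are totally geodesic among the symplectic
diffeomorphisms.
\item All harmonic $1$-forms on $M$ are parallel.
\item The Ricci tensor vanishes on every pair of harmonic $1$-forms.
\item $M$ is isomorphic to a K\"ahler twisted product $\RR^k\times_\Lambda F$
with $H^1(F;\RR)^\Lambda=0$.
\item $\int_M(\Delta f)\,df\wedge\beta\wedge\omega^{n-1}=0$ whenever
$f\in C^\infty(M)$ and $\beta\in\Harm(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{core} gives (i)$\Leftrightarrow$(ii), and Theorem~\ref{vol}
gives (iv)$\Rightarrow$(ii)$\Leftrightarrow$(iii).

(ii)$\Rightarrow$(iv). We use the construction above. Since $JV=V$, the tensor
$J$ induces an orthogonal complex structure on $\RR^k\cong V$ and preserves
$TF$, the pointwise orthogonal complement of $V$. So $F$ is a complex, hence
K\"ahler, submanifold. The action of $\RR^k$ preserves $g$, and it preserves
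$\omega$ because $V\subseteq\goe$. Therefore $\Lambda$ preserves the K\"ahler
structure of $F$. The differential of $\kappa$ is complex linear along
$\{0\}\times F$, hence everywhere.

(i)$\Leftrightarrow$(v). Let $i_{X_f}\omega=df$ and $i_Y\omega=\beta$, so that
$X_f$ runs through $\hoe$ and $Y$ through $V$. From $L_Y\omega=0$ we get
$i_{[Y,X_f]}\omega=d(L_Yf)$. From $i_Y(df\wedge\omega^n)=0$ we get
$(L_Yf)\,\omega^n=n\,df\wedge\beta\wedge\omega^{n-1}$. Hence
\begin{align*}
\langle X_f,[Y,X_f]\rangle
&=\int_Mg(df,dL_Yf)\mu=\int_M(\Delta f)(L_Yf)\mu\\
&=\frac1{(n-1)!}\int_M(\Delta f)\,df\wedge\beta\wedge\omega^{n-1}.
\end{align*}
So (v) is \eqref{crit}.
\end{proof}

\section{Final remarks}

If $b_1(F)=0$ then $H^1(F;\RR)^\Lambda=0$, so the fourth condition of
\cite{HTV} implies ours. Two classical flat manifolds show that the converse
fails. Let $E=\CC/\ZZ[i]$ and put
$$
M_1=\RR\times_\ZZ E,\qquad M_2=\CC\times_{\ZZ[i]}E,
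$$
where $j\in\ZZ$, respectively $j+il\in\ZZ[i]$, acts on $E$ by
$z\mapsto(-1)^jz$. Thus $M_1$ is the mapping torus of a half turn, and $M_2$ is
a bielliptic surface.

\begin{proposition}\label{counter}
The manifold $M_1$ satisfies all conditions of Theorem~\ref{vol}, and $M_2$
satisfies all conditions of Theorem~\ref{sym}. Neither is diffeomorphic to a
twisted product whose fiber has first Betti number zero.
\end{proposition}

\begin{proof}
The map $z\mapsto-z$ is a holomorphic isometry of $E$ and acts as $-1$ on
$H^1(E;\RR)$. So (iv) holds, and Lemma~\ref{harm} gives $b_1(M_1)=1$ and
$b_1(M_2)=2$. Suppose one of these manifolds is diffeomorphic to
$\RR^k\times_\Lambda F$ with $b_1(F)=0$. By Lemma~\ref{harm}, $k$ is its first
Betti number, so $\dim F=2$ and $F$ is a sphere. The universal covering would
then be $\RR^k\times S^2$. But it is $\RR^3$ for $M_1$ and $\RR^4$ for $M_2$.
\end{proof}

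\begin{remark}
The step that fails in \cite{HTV} is the assertion that the maximal free
abelian covering $\tilde M$ has $H^1(\tilde M;\RR)=0$. For $M_1$ this covering
is $\RR\times E$. In general, under (iv), the covering $\RR^k\times F\to M$ is
connected with deck group $\ZZ^{b_1(M)}$, so it is $\tilde M$. The printed
condition is therefore equivalent to (iv) together with the additional
hypothesis $b_1(\tilde M)=0$.
\end{remark}

The result of \cite{HTV} for surfaces is not affected.

\begin{corollary}
A closed, connected, oriented Riemannian surface satisfies the conditions of
Theorem~\ref{vol} if and only if it is a sphere, with any metric, or a flat
torus.
\end{corollary}

\begin{proof}
In (iv), the case $k=0$ means $b_1(M)=0$, and the case $k=2$ means that $M$ is
a flat torus. For $k=1$ the fiber is a circle on which $\Lambda$ acts by
rotations, so $H^1(F;\RR)^\Lambda\neq0$.
\end{proof}

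\begin{remark}
In the proof of Lemma~\ref{detect} one can take $h$, and then $f$, with compact
support. So \eqref{leibniz} also gives the detection lemmas of \cite{HTV} for
compactly supported fields, on any symplectic manifold and on any manifold of
dimension at least two with a volume form.
\end{remark}

\end{document}
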